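# Approximating Geophylogenies – Few Leader Crossings in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an externally labeled drawing of a *geophylogeny*, a rooted binary tree is drawn above a map and a leader joins each of its $n$ leaves to a site on the map. Choosing an embedding of the tree with the fewest leader crossings is NP-hard, and Klawitter et al. asked for approximation algorithms. We give a deterministic polynomial-time constant-factor approximation for po-leaders and a randomized polynomial-time $O(\log n)$-approximation for straight leaders. Both algorithms are dynamic programs whose states describe, in $O(\log n)$ bits, on which side of a subtree the other leaves are placed. The main difficulty is to keep these descriptions stable along the tree, which we achieve with a fixed-point argument. In contrast, for non-binary trees and straight leaders, approximation within a factor of $n^{1-\varepsilon}$ is NP-hard.

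## 1 Introduction

A *phylogenetic tree* records how a set of taxa descend from a common ancestor. If each taxon also comes with a *site* on a map, such as the place where it was sampled, the data form a *geophylogeny*. A common way to show it is to draw the tree without crossings along one side of the map and to join each leaf to its site by a *leader*. The designer may swap the children of any vertex, but the leaves of each subtree must stay together. Hence some leaders usually have to cross.

**Minimizing Leader Crossings.** Klawitter, Klesen, Scholl, van Dijk, and Zaft [11] formalized this problem for straight leaders (s-leaders) and for L-shaped leaders (po-leaders). The latter did particularly well in a user study by Barth, Gemsa, Niedermann, and Nöllenburg [1]. Klawitter et al. proved that crossing minimization is NP-hard for both types. They also gave an $O(n^6)$-time test for a crossing-free drawing, exact algorithms with exponential worst-case running time, and heuristics without guarantees. They left the design of approximation algorithms open.

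Depian, van Dijk, and Nöllenburg [5] recently improved the crossing-free test to $O(n^5)$ time and studied how to spread the leaders over crossing-free pages. We are not aware of any published approximation algorithm for the number of crossings.

**Further Related Work.** For external labeling in general, see the book by Bekos, Niedermann, and Nöllenburg [2]. Depian, Nöllenburg, Terziadis, and Wallinger [6] studied crossing-free labelings under grouping and ordering constraints, and Lin, Kao, and Yen [13] approximated crossing minimization in many-to-one labeling.

If the sites are replaced by the leaves of a second tree, we obtain a *tanglegram*. Its crossings can be minimized efficiently when one tree is fixed [7]. When both are free, there is no constant-factor approximation under the Unique Games Conjecture [4]. Geophylogenies have only one free tree, but whether two leaders cross depends on the exact positions of their leaves. A single swap can shift many leaves and thereby create many crossings.

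We build on several known ideas. Our dynamic program extends the table over subtrees and positions of Klawitter et al. [11]. In a crossing-free labeling, the lowest leader determines on which side every other leader runs [3, 5, 6]. We use a robust version of this fact, in which a group of low leaders predicts the sides. Such predictions are familiar from approximation schemes for dense problems [9, 10]. The counting of consistent "experts" in Section 3.4 is in the spirit of the halving algorithm [14].

**Results and Contribution.** For sites in general position and binary trees, we show that the number of crossings can be approximated in polynomial time within a factor of $98$ for po-leaders and, in expectation, within $O(\log n)$ for s-leaders (Section 3). The algorithms also handle leaf-additive costs, such as leader length, and vertices with $O(\log n)$ children. Some bound on the degree is necessary: for s-leaders and arbitrary trees, no polynomial-time algorithm achieves a factor of $n^{1-\varepsilon}$ unless P = NP (Section 4). We end with open problems.

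## 2 Definitions and Notation

Let $T$ be a rooted binary tree with $n\ge 2$ leaves. For a vertex $v$, let $T(v)$ be its subtree, $L(v)$ the set of leaves of $T(v)$, and $n(v)=|L(v)|$. Logarithms are to base 2, and $K=\lfloor\log n\rfloor+1$.

The leaves are placed at evenly spaced *positions* $1,\dots,n$ on the top side of a rectangular map. An embedding of $T$ gives a *leaf order* $\pi$, where $\pi(i)$ is the position of leaf $i$. Leaf $i$ has a site $p_i$ inside the map. An *s-leader* is the segment from $p_i$ to position $\pi(i)$. A *po-leader* runs horizontally from $p_i$ and then vertically up to that position. We write $\mathrm{cr}(\pi)$ for the number of pairs of crossing leaders and $\mathrm{OPT}$ for its minimum.

We assume *general position*: no two sites have the same y-coordinate, and no leader from a site to any position contains another site. We number the taxa $1,\dots,n$ by increasing y-coordinate and say that $i$ is *lower* than $j$ if $i<j$. For $i<j$ and a position $a$, let $\mathrm{side}(i,a,j)\in\{\mathsf{left},\mathsf{right}\}$ be the side on which $p_j$ lies of the leader from $p_i$ to $a$.

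**Observation 1.** *Let $i<j$. The leaders of $i$ and $j$ cross if and only if $\mathrm{side}(i,\pi(i),j)$ differs from the side of $\pi(i)$ on which $\pi(j)$ lies.*

Indeed, two s-leaders cross exactly if their order at the height of $p_j$ differs from their order at the top. Two po-leaders can only meet in the horizontal segment of $j$ and the vertical segment of $i$.

A *ruler* is a linear order of the taxa, and a *cut* is a prefix of a ruler. We read a cut $S$ as a function with $S(j)=\mathsf{left}$ for $j\in S$ and $S(j)=\mathsf{right}$ otherwise. Each taxon $z$ has a ruler with the following property: for every position $a$, some cut agrees with $\mathrm{side}(z,a,\cdot)$ on all $j>z$. For po-leaders, we use the order by x-coordinate, which is the same for all $z$. For s-leaders, we sort the taxa $j>z$ from left to right by their direction from $p_z$ and append the other taxa.

## 3 Geophylogenies with Binary Trees

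In this section we prove our main result.

**Theorem 2.** *Let a geophylogeny with a binary tree on $n$ taxa be given.*

1. *For po-leaders, a deterministic polynomial-time algorithm finds a leaf order with at most $98\cdot\mathrm{OPT}$ crossings.*
2. *For s-leaders, a randomized polynomial-time algorithm finds a leaf order with $O(\log n)\cdot\mathrm{OPT}$ crossings in expectation.*

The proof has five steps.

1. We bound the number of crossings by the price of a *certificate*, which a dynamic program can minimize (Section 3.1).
2. Every leaf order has a cheap certificate that uses $O(\log n)$ cuts at each vertex (Section 3.2).
3. At a single vertex, these cuts can be described approximately with $O(\log n)$ bits in total (Section 3.3).
4. Such descriptions can be chosen so that they rarely change along a path (Section 3.4).
5. Together, this yields polynomially many states per vertex (Section 3.5).

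### 3.1 Certificates

To embed a subtree well, we need to know which of the other leaves lie to its left. We allow this information to be wrong and charge for every change to it.

For a vertex $v$ and a taxon $j\notin L(v)$, let $N(v,j)$ be the number of leaves in $L(v)$ lower than $j$. Let $O(v)=\{j\notin L(v): N(v,j)\ge1\}$. Given $\pi$, the *true side* of $j$ at $v$ is the side of $T(v)$ on which $j$ is placed.

A *guess* at $v$ is a function $f_v\colon O(v)\to\{\mathsf{left},\mathsf{right}\}$, and a *certificate* $f$ consists of one guess per vertex. Let $v$ have parent $u$, and let $j\in O(v)$. The *inherited side* $f_v^{\uparrow}(j)$ is the true side of $j$ at $v$ if $j\in L(u)$, and it is $f_u(j)$ otherwise. With $[\cdot]$ denoting an indicator, define

$$\mathrm{price}(\pi,f)=\sum_{v\ne \text{root}}\ \sum_{j\in O(v)}N(v,j)\,[f_v(j)\ne f^\uparrow_v(j)]\;+\sum_{\text{leaves }i}\ \sum_{j>i}\,[f_i(j)\ne\mathrm{side}(i,\pi(i),j)].$$

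**Lemma 3.** *We have $\mathrm{cr}(\pi)\le\mathrm{price}(\pi,f)$ for all $\pi$ and $f$. Given a list $\mathcal F_v$ of guesses for each vertex $v$, the price can be minimized over all $\pi$ and all $f$ with $f_v\in\mathcal F_v$ in time polynomial in $n$ and the list sizes.*

*Proof.* Suppose that the leaders of $i<j$ cross. Consider the sequence that starts with the side of $\pi(i)$ on which $\pi(j)$ lies, continues with the values $f_v(j)$ on the path from below the lowest common ancestor to $i$, and ends with $\mathrm{side}(i,\pi(i),j)$. By Observation 1, it changes somewhere. Charge the crossing to the corresponding term. The term of $(v,j)$ receives at most $N(v,j)$ charges, and a leaf term receives at most one.

For the algorithm, use a table indexed by a vertex $v$, the leftmost position of $T(v)$, and a guess in $\mathcal F_v$. An entry stores the least sum of the terms that belong to edges and leaves of $T(v)$. To compute it, try both orders of the children and all guesses for them. ∎

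### 3.2 Phases

We now construct a cheap certificate. If $j$ is higher than about $2^r$ leaves of $T(v)$, one of the $2^r$ lowest leaves will predict its side. We keep this predictor until half of these leaves have branched off.

For each *rank* $r\ge0$, process $T$ from the root downwards. A *phase* of rank $r$ starts at every vertex $v$ with $n(v)\ge2^r$ that does not yet lie in a phase of rank $r$. Its *pool* consists of the $2^r$ lowest leaves in $L(v)$. The phase consists of all vertices $w$ of $T(v)$ such that $L(w)$ contains more than half of the pool. These form a downward path. The *core* of the phase is the part of the pool below its last vertex, so it has more than $2^{r-1}$ leaves.

Phases of equal rank are disjoint. The phases through a vertex have ranks $0,1,\dots,R$ for some $R<K$. We write $r(P)$ for the rank of a phase $P$.

Again going downwards, we make every $j\in O(v)$ a *member* of one phase through $v$. If $j$ is a member of a phase at the parent of $v$ and this phase contains $v$, then $j$ stays in it. Otherwise, $j$ *enters* the phase through $v$ whose rank $r$ satisfies $2^r\le N(v,j)<2^{r+1}$, and we call $(v,j)$ an *entry* of rank $r$. Let $J(P,v)$ be the set of members of $P$ at $v$. None of this depends on a leaf order.

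**Lemma 4.** *Let $P$ be a phase of rank $r$.*

*(a) If $j\in J(P,v)$, then the core of every phase through $v$ of rank at most $r$ lies in $L(v)$ and is lower than $j$. In particular, $J(P,v)$ only grows along $P$.*

*(b) For $d\ge1$, at most $2^d+1$ phases of rank $r-d$ meet $P$.*

*(c) Along a downward path, a taxon $j$ has at most three entries of each rank.*

*(d) Let $j$ be a member of $P$ on a subpath $Q$ of $P$. Consider the terms of the price that involve exactly one of the values $f_v(j)$ with $v\in Q$. Their total weight is less than $2^{r+2}$.*

*Proof.* At each vertex $w$ of a phase, the pool leaves in $L(w)$ are the lowest leaves of $L(w)$.

(a) At its entry, $j$ is higher than all remaining pool leaves of $P$. It is therefore higher than the core of $P$ and than the $\lceil2^{r-1}\rceil$ lowest leaves of $L(v)$. The latter include the cores of the phases of smaller rank through $v$.

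(b) Consider a phase of rank $r-d$ that meets $P$ and is neither the first nor the last to do so. It starts on $P$, so its pool is contained in that of $P$. At least half of its pool branches off from $P$ before the next such phase starts. Fewer than $2^{r-1}$ pool leaves branch off from $P$ in total, so there are fewer than $2^d$ such phases.

(c) The number $N(\cdot,j)$ does not increase along the path, so entries of equal rank $r'$ are consecutive. From the second one on, $j$ enters a phase at its first vertex and is higher than its whole pool. Hence $N(\cdot,j)$ has dropped by at least $2^{r'-1}$ when $j$ leaves that phase. A fourth entry would thus have $N(\cdot,j)<2^{r'}$.

(d) The term at the first vertex $u$ of $Q$ has weight $N(u,j)<2^{r+1}$. The other terms belong to the children that leave $Q$ and possibly to a leaf in which $Q$ ends. These have disjoint leaf sets, so their weights sum to at most $N(u,j)$. ∎

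**The Ideal Certificate.** Fix a leaf order $\pi$. For each phase $P$ we choose a *pivot* $z_P$ in its core.

- For po-leaders, $z_P$ is a core leaf of median position in $\pi$.
- For s-leaders, $z_P$ is a uniformly random core leaf, drawn by the algorithm.

The *ruler of $P$* is the ruler of $z_P$. In both cases the algorithm knows it without knowing $\pi$. Let $S_P$ be a cut of this ruler that agrees with $\mathrm{side}(z_P,\pi(z_P),\cdot)$ above $z_P$. The *ideal certificate* $f^*$ is given by $f^*_v(j)=S_P(j)$ for $j\in J(P,v)$.

We also need to measure how much these cuts disagree. Suppose that $P'$ has smaller rank than $P$ and that $v$ is their last common vertex. Let $\mathrm{dis}(P,P')$ be the number of $j\in J(P,v)$ with $S_P(j)\ne S_{P'}(j)$. Set

$$c_P=\sum_{d\ge1}16^{-d}\sum_{\substack{P'\text{ meets }P\\ r(P')=r(P)-d}}\mathrm{dis}(P,P'),\qquad C=\sum_P2^{r(P)}c_P .$$

**Lemma 5.** *For po-leaders, $\mathrm{price}(\pi,f^*)\le97\,\mathrm{cr}(\pi)$ and $C\le256\,\mathrm{cr}(\pi)$. For s-leaders, both quantities have expectation $O(\log n)\,\mathrm{cr}(\pi)$.*

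*Proof.* Call an entry $(u,j)$ into a phase $P$ *wrong* if $S_P(j)$ is not the true side of $j$ at $u$. A nonzero term of $\mathrm{price}(\pi,f^*)$ either involves the value of a wrong entry or is a leaf term that corresponds to an actual crossing. By Lemma 4(d), the terms involving a wrong entry of rank $r$ sum to less than $2^{r+2}$.

**s-Leaders.** Let $\mathrm{cr}(u,j)$ be the number of leaves in $L(u)$ that are lower than $j$ and whose leaders cross that of $j$. By Lemma 4(c), the sum of $\mathrm{cr}(u,j)$ over all entries is at most $3K\,\mathrm{cr}(\pi)$.

Consider an entry $(u,j)$ into a phase $P$ of rank $r$. Let $P'$ be a phase of rank $r-d$, with $d\ge0$, that meets $P$ at or below $u$. By Lemma 4(a) and Observation 1, $S_{P'}(j)$ differs from the true side with probability at most $\mathrm{cr}(u,j)/2^{r-d-1}$. Taking $P'=P$ shows that the expected price is at most $(1+24K)\,\mathrm{cr}(\pi)$. By Lemma 4(b), the expected contribution of the entry to $C$ is at most

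$$\sum_{d\ge1}16^{-d}(2^d+1)\,2^{d+2}\,\mathrm{cr}(u,j)=O(\mathrm{cr}(u,j)).$$

**po-Leaders.** Let $e_j$ be the number of lower leaders that cross the leader of $j$, so that $\sum_je_j=\mathrm{cr}(\pi)$. For an entry $(u,j)$ of rank $r$, divide the leaves of $L(u)$ that are lower than $j$ into those placed left of $p_j$ and those placed right of $p_j$. Let $b(u,j)$ be the size of the smaller group. The leader of $j$ crosses all leaders of one group, so $b(u,j)\le\min(2^r,e_j)$.

Call the entry *split* if $b(u,j)>0$. In this case, the x-coordinate of $p_j$ lies within the range of positions of $T(u)$. Disjoint subtrees have disjoint ranges. Hence all split entries of $j$ lie on one downward path, and at most three of them have any given rank. It follows that

$$\sum_{\text{entries }(u,j)\text{ of }j}\frac{b(u,j)^2}{2^{r}}\le3\sum_{r\ge0}\frac{\min(2^r,e_j)^2}{2^r}\le12\,e_j. \tag{1}$$

Since pivots are medians, at least half of the core of a phase agrees with its pivot about the side of any higher site. Suppose that $j$ entered $P$ at $u$ and is counted in $\mathrm{dis}(P,P')$, where $P$ and $P'$ have ranks $r$ and $r-d$. Then $b(u,j)>2^{r-d-2}$, that is, $1<16\cdot4^{d-r}\,b(u,j)^2$. So the entry contributes at most

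$$16\sum_{d\ge1}(2^d+1)\,4^{-d}\cdot\frac{b(u,j)^2}{2^r}=\frac{64}{3}\cdot\frac{b(u,j)^2}{2^r}$$

to $C$. Now (1) gives $C\le256\,\mathrm{cr}(\pi)$.

It remains to bound the price. If an entry $(u,j)$ is not split, then all lower leaders from $T(u)$ agree about $j$, and so do all later pivots for $j$. Thus $j$ pays nothing in $T(u)$ beyond the term at $u$. In particular, all leaf terms vanish, because a leaf lies only in a phase of rank 0 and entries of rank 0 are not split.

Every nonzero term can therefore be charged to one of the following.

- *A wrong entry $(u,j)$ that is not split and is the first such non-split entry of $j$ on its root path.* It pays $N(u,j)$, and all $N(u,j)$ lower leaders from $T(u)$ cross that of $j$. These entries of $j$ have disjoint subtrees, so they pay at most $e_j$ in total.
- *A wrong split entry of $j$, say of rank $r$.* At least half of the core crosses the leader of $j$, so $2^r<4e_j$. These entries pay at most $3\sum_{2^r<4e_j}2^{r+2}\le96\,e_j$ in total.

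Summing over $j$ completes the proof. ∎

### 3.3 Signatures

The ideal certificate uses up to $K$ cuts at a vertex, so writing them down takes $\Theta(\log^2n)$ bits. However, cuts of consecutive ranks nearly agree. We show that each of them needs only a constant number of bits on average if we tolerate about $c_P$ errors.

**Grains.** We first smooth the numbers $c_P$. In order of decreasing rank, let $\bar c_P$ be the maximum of $c_P$ and of $\bar c_Q/2$ over all phases $Q$ of rank $r(P)+1$ that meet $P$. Each $Q$ meets at most three phases of the next smaller rank. Hence $\sum_P2^{r(P)}\bar c_P\le C+\frac34\sum_Q2^{r(Q)}\bar c_Q$, and so

$$\sum_P2^{r(P)}\bar c_P\le4C. \tag{2}$$

The *grain* $g_P$ is the largest power of two not exceeding $\max(1,\bar c_P)$. We have $c_P<2g_P$ and $g_P\le n$. Moreover, $g_Q\le2g_P$ for $P$ and $Q$ as above.

**Boxes.** For a phase $P$, a vertex $v$ of $P$, and sets $S,S'$ of taxa, let $\Delta_{P,v}(S,S')=|(S\triangle S')\cap J(P,v)|$. For each power of two $g\le n$, we partition the cuts of the ruler of $P$ into intervals called *$g$-boxes*. A member is *inside* a box if two cuts of the box differ on it.

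Start with a single box and walk down $P$. At each vertex, as long as some box has more than $2g$ members inside, split it into the cuts that contain the median of these members and the cuts that do not. The partition at a vertex refines the partitions at earlier vertices. Every box has at most $2g$ members inside. It has at least $g$ members inside unless it is the only box.

Let $P_0,\dots,P_R$ be the phases through $v$, indexed by rank. The *signature* at $v$ lists, for each $r$, the grain $g_{P_r}$ and the $g_{P_r}$-box at $v$ that contains $S_{P_r}$.

**Lemma 6.** *Given the rulers, we can compute in polynomial time a list $\Sigma_v$ for each vertex $v$ that contains the signature at $v$ for every leaf order $\pi$.*

*Proof.* Abbreviate $g_r=g_{P_r}$ and $S_r=S_{P_r}$. The integers $\log g_r-r$ are non-increasing and lie in $[-K,K]$. So there are $2^{O(K)}$ possible sequences of grains, and we try them all. Define pseudometrics on sets of taxa by

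$$\delta_r=\sum_{q=r}^{R}32^{\,r-q}\,\Delta_{P_q,v}/g_q .$$

Then $\delta_{r+1}\le32\,\delta_r$. For $r\le q$, the definition of $c_{P_q}$ gives $\Delta_{P_q,v}(S_q,S_r)\le2\cdot16^{q-r}g_q$. By the triangle inequality,

$$\delta_{r+1}(S_r,S_{r+1})\le\sum_{d\ge0}32^{-d}\,(2\cdot16^{d+1}+2\cdot16^d)=68.$$

Let $Y_r$ be a maximal set of cuts of the ruler of $P_r$ whose pairwise $\delta_r$-distances exceed 1. There is some $y_r\in Y_r$ with $\delta_r(y_r,S_r)\le1$. Consequently, $\delta_{r+1}(y_r,y_{r+1})\le32+68+1=101$.

The cuts of a ruler are nested, so $\delta_{r+1}$ is additive along them. Thus $y_r$ leaves at most $203$ choices for $y_{r+1}$, and there are at most $n+1$ choices for $y_0$. Finally, $\Delta_{P_r,v}(y_r,S_r)\le g_r$, so $y_r$ leaves at most four choices for the box of $S_r$. In total we enumerate $n\cdot2^{O(K)}$ tuples. ∎

### 3.4 Looking Ahead

It is tempting to replace each $S_P$ by some cut from its current box. But boxes shrink as new members enter. Each time, the chosen cut may have to move, and we pay for about $g_P$ errors again.

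We would rather use the box that $S_P$ will have at a later vertex. Different phases end at different vertices, though, and boxes taken at different vertices do not form a signature. The lemma below resolves this conflict. It involves no geometry, so we state it abstractly.

Consider *times* $1,\dots,m$ and a set of *tracks*. A track $h$ is an interval $[\alpha_h,\omega_h]$ of times, and at most $K$ tracks contain any one time. Each track has a finite set of values and, for each $t\in h$, a partition of this set into *parts*. Later partitions refine earlier ones.

For each time $t$ we are given a list $\Sigma_t$ of at most $M$ tuples. A tuple consists of one part at time $t$ for each track containing $t$. An *assignment* $\theta$ picks a value $\theta_h$ for each track. It is *admissible* if, at every time $t$, the parts containing its values form a tuple of $\Sigma_t$.

A *schedule* gives each track $h$ and each $t\in h$ a *deadline* $y_h(t)\in[t,\omega_h]$. The *runs* of $h$ are the maximal intervals on which $y_h$ is constant. We number them $1,2,\dots$ and let $i_h(t)$ be the number of the run containing $t$. The *outlook* at $t$ lists three things for each track $h$ containing $t$: the deadline $y_h(t)$, the number $i_h(t)$, and the part of $\theta_h$ at time $y_h(t)$.

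**Lemma 7.** *Let $\lambda=K+\log(mM)$. In time $2^{O(\lambda)}$ times a polynomial in the input size, we can compute lists $\Omega_1,\dots,\Omega_m$ of $2^{O(\lambda)}$ outlooks each, with the following properties.*

*(i) Every outlook in $\Omega_t$ satisfies $\sum_hi_h(t)=O(\lambda)$.*

*(ii) Every admissible assignment has a schedule whose outlook at each time $t$ lies in $\Omega_t$.*

The idea is to give each time a length and to let each track look ahead by a constant fraction of its remaining length. For any choice of lengths, the outlook has a short description at an average time. The lemma of Knaster, Kuratowski, and Mazurkiewicz [12] then yields lengths for which the description is short at every time. We use it in this form: *if $C_1,\dots,C_m$ are closed subsets of the standard simplex in $\mathbb R^m$ and every point $z$ of the simplex lies in some $C_t$ with $z_t>0$, then the sets have a common point.*

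*Proof.* Fix an admissible assignment $\theta$. We construct a schedule such that the outlook at any time $t$ can be decoded from $t$ and a string of $O(\lambda)$ bits, by a decoder that does not know $\theta$. We then obtain $\Omega_t$ by decoding all strings of this length and discarding results that are malformed or violate (i).

**Experts.** For every time $t$ and every tuple in $\Sigma_t$, fix one assignment that has these parts at time $t$. Call these at most $mM$ assignments *experts*.

For a time $x$ and $x\le e\le m+1$, consider the tracks with $\alpha_h\le x$ and $\omega_h\ge e$. Let $V(x,e)$ be the set of experts that lie in the same part as $\theta$ at time $x$ on all these tracks. This set is nonempty because $\theta$ is admissible. It shrinks as $x$ grows, and it grows with $e$. For $x\le e\le m$, let

$$\varphi(x,e)=\log\frac{|V(x,e+1)|}{|V(x,e)|}\ge0.$$

The sum over $e$ telescopes, so $\sum_e\varphi(x,e)\le\lambda$ for every $x$.

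**Markers.** For a point $z$ of the simplex, let $w_t=(z_t+1/m)/2$ and $W_t=w_1+\dots+w_t$, with $W_0=0$. The *cell* of time $t$ is $[W_{t-1},W_t)$. These cells partition $[0,1)$, and we add the cell $[1,2)$ for a dummy time $m+1$. Let $t(\sigma)$ be the time whose cell contains $\sigma$.

Let $d_\ell=4^{-\ell}$, and let $\Lambda$ be the least integer with $4^\Lambda\ge12m$. For $\tau\in[0,1)$ and $1\le\ell\le\Lambda+1$, put $a_\ell=d_\ell\lfloor\tau/d_\ell\rfloor$ and

$$R_\ell=[a_\ell+2d_\ell,\;a_\ell+3d_\ell)\subseteq(\tau+d_\ell,\;\tau+3d_\ell).$$

Among the times whose cells meet $R_\ell$, the *marker* $\mu_\ell$ is the one divisible by the highest power of two. Set $\mu_0=m+1$. Then $\mu_0\ge\mu_1\ge\dots\ge t(\tau)$, and each marker is a non-decreasing function of $\tau$. The locations of $R_{\ell-1}$ and $R_{\ell-2}$ show that, for $\ell\ge2$,

$$\mu_{\ell-1}\le e<\mu_{\ell-2}\quad\Longrightarrow\quad4d_\ell<W_e-\tau<48d_\ell . \tag{3}$$

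For $\ell=2$, the upper bound holds simply because $W_e\le1$.

**The Schedule.** For each time $t$ we will choose a point $\tau_t$ in the first half of its cell and use the markers of $\tau_t$. Since $w_t\ge1/(2m)$, we have $\mu_\Lambda=t$. So every track $h$ containing $t$ has a unique *level* $\ell\in[2,\Lambda+1]$ with $\mu_{\ell-1}\le\omega_h<\mu_{\ell-2}$. We set $y_h(t)=\mu_\ell$.

Let $[A_h,B_h)$ be the union of the cells of $h$. The level of $h$ does not decrease with $t$, and the deadline is determined by $\ell$ and $a_\ell$. By (3), each level is used with at most 45 values of $a_\ell$. Also by (3), the levels used up to time $t$ satisfy $4d_\ell<B_h-A_h$ and $48d_\ell>B_h-\tau_t$. Therefore

$$i_h(t)=O\Bigl(1+\ln\frac{B_h-A_h}{B_h-\tau_t}\Bigr). \tag{4}$$

**The Load.** Let $\nu(\sigma,\rho)$ be the number of cells in $[\sigma-\rho,\sigma+\rho]$, where each cell counts with the fraction of its length that lies in this interval. For $\sigma\in[0,2)$ and $1\le\ell\le\Lambda+1$, define

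$$\psi_\ell(\sigma)=\log\frac{1+\nu(\sigma,4d_\ell)}{1+\nu(\sigma,d_\ell/4)}\;+\sum_{\substack{e\le m\\ d_\ell/2<W_e-\sigma<48d_\ell}}\varphi(t(\sigma),e).$$

When we sum over $\ell$, the logarithms telescope to at most $2\log(m+2)$, and each $e$ occurs for at most four values of $\ell$. Hence $\sum_\ell\psi_\ell(\sigma)=O(\lambda)$ for every $\sigma$. For $\tau\in[0,1)$, let

$$\bar\psi_\ell(\tau)=\frac2{d_\ell}\int_\tau^{\tau+4d_\ell}\psi_\ell(\sigma)\,d\sigma,\qquad \mathrm{load}(\tau)=\sum_\ell\bar\psi_\ell(\tau)+\sum_{h\ni t(\tau)}\ln\frac{B_h-A_h}{B_h-\tau}.$$

Exchanging the order of integration gives

$$\int_0^1\mathrm{load}(\tau)\,d\tau\le8\int_0^2\sum_\ell\psi_\ell(\sigma)\,d\sigma+\sum_h(B_h-A_h)\le\kappa\lambda$$

for an absolute constant $\kappa$. Here we used $\sum_h(B_h-A_h)\le K$.

**Choice of the Lengths.** Let $F_t(z)$ be the average load over the first half of the cell of $t$. This is a continuous function of $z$. Indeed, $\psi_\ell$ is bounded and, at any given $z$, is continuous in $z$ for all but finitely many $\sigma$. Moreover, $B_h-\tau\ge1/(4m)$ on the first half of a cell of $h$.

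Since $z_t\le4\cdot w_t/2$ and the load is nonnegative, $\sum_tz_tF_t(z)\le4\kappa\lambda$. Thus every $z$ lies in one of the closed sets $C_t=\{z:F_t(z)\le4\kappa\lambda\}$ with $z_t>0$. We fix a common point $z$ of these sets. For each $t$, we choose $\tau_t$ in the first half of its cell with $\mathrm{load}(\tau_t)\le4\kappa\lambda$.

By (4), we now have $\sum_hi_h(t)=O(\lambda)$, so the numbers $i_h(t)$ can be written in unary. It remains to encode the markers and the parts. Fix $t$, and write $\tau=\tau_t$ and $\bar\psi_\ell=\bar\psi_\ell(\tau)$. We use that $\sum_\ell\bar\psi_\ell=O(\lambda)$, and that every subinterval of $[\tau,\tau+4d_\ell]$ of length $d_\ell/2$ contains a point $\sigma$ with $\psi_\ell(\sigma)\le\bar\psi_\ell$.

**Encoding the Markers.** The integers $\beta_\ell=\lceil\log(\mu_\ell-t+1)\rceil$ are non-increasing, so together they take $O(\log m+1)$ bits. Choose $\sigma$ in the middle half of $R_\ell$ with $\psi_\ell(\sigma)\le\bar\psi_\ell$, and let $q$ be the number of cells that meet $R_\ell$. Then

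$$q\ge\tfrac12\bigl(1+\nu(\sigma,d_\ell/4)\bigr)\qquad\text{and}\qquad\mu_\ell-t+1\le2\bigl(1+\nu(\sigma,4d_\ell)\bigr).$$

Hence $\beta_\ell-\lfloor\log q\rfloor\le\bar\psi_\ell+4$. The marker is a multiple of $2^{\lfloor\log q\rfloor}$ in $[t,t+2^{\beta_\ell})$, so $O(1+\bar\psi_\ell)$ further bits identify it. The markers determine all deadlines.

**Encoding the Parts.** Let *block* $\ell$ consist of the tracks with $\mu_{\ell-1}\le\omega_h<\mu_{\ell-2}$ and $\alpha_h\le\mu_\ell$. It includes all tracks that contain $t$ and have level $\ell$. For increasing $\ell$, we encode the parts of $\theta$ on block $\ell$ at time $\mu_\ell$. Blocks with $\mu_{\ell-1}=m+1$ are empty and are skipped.

Choose $\sigma\in[\tau+3d_\ell,\tau+3.5d_\ell]$ with $\psi_\ell(\sigma)\le\bar\psi_\ell$, and let $x_\ell=t(\sigma)$. Then $\mu_\ell\le x_\ell\le\mu_{\ell-1}$. By (3),

$$\gamma_\ell:=\log\frac{|V(x_\ell,\mu_{\ell-2})|}{|V(x_\ell,\mu_{\ell-1})|}=\sum_{\mu_{\ell-1}\le e<\mu_{\ell-2}}\varphi(x_\ell,e)\le\bar\psi_\ell .$$

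The earlier blocks are known at times $\mu_{\ell-1}$ or later. Since partitions refine, the decoder can compute $V(x,\mu_{\ell-2})$ for every $x\le\mu_{\ell-1}$. It does not know $x_\ell$. Instead, we supply $u_\ell=\lfloor\log|V(x_\ell,\mu_{\ell-2})|\rfloor$.

The decoder takes $U=V(x,\mu_{\ell-2})$ for the least $x$ such that this set has fewer than $2^{u_\ell+1}$ elements. Then $U$ contains $V(x_\ell,\mu_{\ell-2})$ and is less than twice as large. All experts in the subset $V(x_\ell,\mu_{\ell-1})$ have the correct parts on block $\ell$ at time $\mu_\ell$. So the correct tuple of parts is shared by at least a $2^{-\gamma_\ell-1}$ fraction of $U$. Its rank by frequency is at most $2^{\gamma_\ell+1}$ and takes $O(1+\gamma_\ell)$ bits.

Finally, $x_{\ell+1}\le x_\ell$ implies $V(x_{\ell+1},\mu_{\ell-1})\supseteq V(x_\ell,\mu_{\ell-1})$, and thus $u_{\ell+1}\ge u_\ell-\gamma_\ell-1$. All $u_\ell$ lie in $[0,\lambda]$, so the sequence has total variation $O(\lambda)$. We write its differences in unary. Altogether we have used $O(\lambda)$ bits. ∎

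Note that the point $z$ appears only in the analysis. The algorithm never computes it.

### 3.5 Approximation Algorithm

Lemma 7 concerns a single path, so we first cut $T$ into paths without cutting the phases too often. Each inner vertex will have one *main* child. The maximal paths that use only edges to main children are called *strands*. For a vertex $v$ of a phase $P$, let $k(P,v)$ be the number of edges of $P$ above $v$ that lead to a child that is not main.

**Lemma 8.** *Main children can be chosen in polynomial time such that $\sum_{P\ni v}k(P,v)\le6K$ for every vertex $v$.*

*Proof.* Going downwards, give each phase through $v$ the weight $(3/2)^{k(P,v)}$. As the main child, choose one into which the largest total weight continues. We claim that $\sum_{P\ni v}\bigl((3/2)^{k(P,v)}-1\bigr)\le3K$ for all $v$.

New phases contribute zero, so the sum does not increase at a main child. The total weight at $v$ is at most $4K$. Hence at most $2K$ of it continues into any other child, where it becomes at most $3K$. This proves the claim, and the lemma follows from $(3/2)^k-1\ge k/2$. ∎

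*Proof of Theorem 2.* We construct lists $\mathcal F_v$ of polynomial size and return the leaf order found by Lemma 3.

**The Lists.** Compute the phases, their rulers, and the strands. Apply Lemma 7 to each strand as follows. The times are its vertices from top to bottom, and the tracks are its nonempty intersections with phases. A value of a track of $P$ is a pair of a power of two $g\le n$ and a cut of the ruler of $P$. Two values lie in the same part at $v$ if they have the same $g$ and their cuts lie in the same $g$-box at $v$. The lists $\Sigma_v$ come from Lemma 6, so $\lambda=O(\log n)$.

Consider an outlook in $\Omega_v$ and a phase $P$ through $v$, and let $k=k(P,v)$. For $P$, the outlook gives a deadline $y$, a run number $i\ge1$, a number $g$, and a $g$-box at $y$. The cuts in this box have at most $2g+1$ distinct restrictions to $J(P,y)$, and these are nested. By taking evenly spaced ones, we fix $O(2^{k+i})$ *candidates* such that every cut in the box is within $\Delta_{P,y}$-distance

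$$\bigl\lfloor g\cdot2^{-(k+i+13)}\bigr\rfloor \tag{5}$$

of a candidate.

Choosing one candidate for each phase through $v$ defines a guess at $v$, in which every taxon gets its side from the candidate of its phase. Let $\mathcal F_v$ consist of all these guesses, over all outlooks in $\Omega_v$. By Lemmas 7(i) and 8, each outlook yields $2^{O(K+\sum k+\sum i)}=n^{O(1)}$ guesses. So the algorithm runs in polynomial time.

**The Approximation Factor.** Let $\pi$ be any leaf order. By Lemma 6, the values $(g_P,S_P)$ form an admissible assignment on every strand. Take the schedules from Lemma 7(ii). On each run, use throughout one candidate that is within distance (5) of $S_P$. This defines a certificate $f$ with $f_v\in\mathcal F_v$ for all $v$.

During a run, all members of $P$ belong to $J(P,y)$. So (5) bounds the number of taxa on which $f$ and $f^*$ differ during the run. If $g_P=1$, this number is zero. Otherwise $g_P\le\bar c_P$, and it is at most $\bar c_P\,2^{-(k+i+13)}$. Different runs of $P$ have different pairs $(k,i)$, and $\sum_{k\ge0,\,i\ge1}2^{-(k+i)}=2$.

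A term that compares two values from the same run is zero in both certificates. By Lemma 4(d), each differing taxon in a run thus raises the price by less than $2^{r(P)+2}$. With (2), we obtain

$$\mathrm{price}(\pi,f)\le\mathrm{price}(\pi,f^*)+2^{-10}\sum_P2^{r(P)}\bar c_P\le\mathrm{price}(\pi,f^*)+C/256 .$$

By Lemma 5, this is at most $98\,\mathrm{cr}(\pi)$ for po-leaders, and it has expectation $O(\log n)\,\mathrm{cr}(\pi)$ for s-leaders. Taking $\pi$ optimal and applying Lemma 3 completes the proof. ∎

**Adaptability.** The analysis applies to every leaf order, not only to an optimal one. We may therefore add any nonnegative leaf-additive cost $q(\pi)=\sum_iq(i,\pi(i))$ to the table of Lemma 3. For po-leaders, the output $\hat\pi$ then satisfies

$$\mathrm{cr}(\hat\pi)+q(\hat\pi)\le98\,\mathrm{cr}(\pi)+q(\pi)\qquad\text{for all }\pi,$$

and the analogous bound holds in expectation for s-leaders. This covers leader lengths and, with infinite costs, forbidden positions.

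We used that $T$ is binary only when trying both orders of the children in Lemma 3. In general, the position of a child and its inherited sides depend only on the set of siblings to its left. A dynamic program over these sets extends Theorem 2 to trees in which every vertex has $O(\log n)$ children.

## 4 Geophylogenies with Non-Binary Trees

For s-leaders, one vertex of high degree changes the picture. Two dense clusters of sites can form a slit that forces chosen leaves into fixed positions. This lets us imitate the classical reduction from 3-Partition to sequencing within intervals [8]. Depian et al. [6] use blocked windows in a similar way for labels of non-uniform height.

In 3-Partition, we are given integers $a_1,\dots,a_{3q}$ with sum $qB$ and $B/4<a_i<B/2$. The task is to divide them into $q$ groups of sum $B$. The problem is NP-hard even if the numbers are given in unary [8].

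**Theorem 9.** *For every $\varepsilon>0$, it is NP-hard to approximate the minimum number of s-leader crossings within a factor of $n^{1-\varepsilon}$ if the tree may be non-binary.*

*Proof.* Let $m=qB+q-1$, let $M=m^c$ for an integer $c>2/\varepsilon$, and let $n=2M+m$. Position $a$ is the point $(a,0)$, and $x_0=(n+1)/2$.

**Tree.** The root has three children: a vertex $u$ and the roots of two binary trees $A$ and $A'$ with $M$ leaves each. The children of $u$ are $q-1$ *separator* leaves and, for each $i$, the root of a binary tree with $a_i$ *item* leaves.

**Sites.** The sites of $A$ and of $A'$ are evenly spaced on horizontal segments of length $1/100$ centered at $(x_0-\frac14,-1)$ and $(x_0+\frac14,-1)$, respectively. They appear in the order of some embedding of these trees. All item sites lie at $(x_0,-1-\frac1{100n})$. Separator $k$ has the *target* position $t_k=M+k(B+1)$ and the site $(2x_0-t_k,-2)$.

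Every item leader passes between the two clusters. The leader from separator $k$ to position $a$ meets the line $y=-1$ at $x_0+(a-t_k)/2$. So it passes between the clusters if $a=t_k$, and otherwise it passes to one side of both.

We move each site by less than $n^{-4}/1000$ to reach general position. This can be done greedily with polynomially many bits, and it preserves the properties just stated. It also preserves the fact that, of two cluster sites, the higher one lies on the same side of every leader of the lower one as it does of the lower site itself.

**Yes-Instances.** Place $A$, $T(u)$, and $A'$ from left to right, with the cluster leaves in the order of their sites. Put the separators at their targets and fill the $q$ gaps with the groups of the partition. By Observation 1, no cluster leader is crossed. Hence there are fewer than $m^2$ crossings.

**No-Instances.** Suppose that some leaf order has fewer than $M$ crossings. Then $A$ lies to the left of $T(u)$ and $A'$ lies to its right, since otherwise an item leader crosses all leaders of one cluster. For the same reason, every separator is at its target. The separators leave $q$ gaps of $B$ positions each, and these are filled by whole item trees. This gives a valid partition. So a no-instance requires at least $M$ crossings.

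The ratio between the two cases is $M/m^2\ge(n/3)^{1-2/c}$, which exceeds $n^{1-\varepsilon}$ for large $m$. ∎

## 5 Discussion and Open Problems

We have shown that leader crossings in geophylogenies can be approximated in polynomial time, within a constant factor for po-leaders and a logarithmic factor for s-leaders. For s-leaders, no comparable guarantee is possible on arbitrary trees unless P = NP. Our algorithms are theoretical: we have not optimized the constant 98, and the polynomials have high degree.

We did not obtain a constant factor for s-leaders. With po-leaders, a site can lie between lower leaders of a subtree only along one path of $T$. With s-leaders, this can happen in many disjoint subtrees, and our certificates may then pay for the site at every branching.

Nor did we obtain a polynomial-time approximation scheme. The loss from Sections 3.3 to 3.5 can be made an arbitrarily small multiple of $C$ by increasing the constant 13 in (5). The obstacle is therefore the price itself, which charges $N(v,j)$ for changing a side even when both sides are almost equally good.

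The approximability of po-leader crossings on trees of unbounded degree remains open, as does that of drawings in which the tree surrounds the map. Finally, Lemma 7 may be useful for other dynamic programs whose states consist of logarithmically many gradually refined pieces with different lifetimes.
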